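\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{Int}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sub}{\subseteq}

\title[The $\pi$-weight of universal minimal flows]{Universal minimal flows of homeomorphism groups of surfaces have $\pi$-weight continuum}
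\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 54A25, 57S05}
\keywords{universal minimal flow, homeomorphism group, surface, $\pi$-weight, highly proximal extension, Furstenberg boundary}

\begin{document}

\begin{abstract}
Uspenskij asked for an explicit description of the universal minimal flow of the homeomorphism group of a closed manifold. We prove that for every closed surface, the sphere included, and for every closed manifold of higher dimension with infinite fundamental group, this flow has $\pi$-weight $2^{\aleph_0}$. It is therefore not a highly proximal extension of any metrizable flow, and its Gleason cover is homeomorphic to the universal minimal flow of the integers. The Furstenberg boundary also has $\pi$-weight $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}

Every topological group $G$ has a \emph{universal minimal flow} $M(G)$: a minimal continuous action on a compact Hausdorff space of which all other such actions are factors. If $G$ is infinite and discrete, $M(G)$ is out of reach of any concrete construction. For many large Polish groups, on the other hand, it is a familiar object. Pestov \cite{Pe98} showed that it is the circle when $G=\Homeo^+(S^1)$. Glasner and Weiss \cite{GW} showed that for the homeomorphism group of the Cantor set it is the space of maximal chains of closed sets, a flow introduced by Uspenskij \cite{Us}.

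These computations led to the problem, due to Uspenskij and recorded as \cite[Question~22]{Pe07}, of describing $M(\Homeo(X))$ for a closed manifold $X$ of dimension at least $2$. (Our manifolds are connected, and groups of homeomorphisms carry the topology of uniform convergence.) Gutman \cite{Gu} proved that the space $\cC(X)$ of maximal chains of subcontinua of $X$ is a minimal flow, and for some time it was the expected answer. Gutman, Tsankov and Zucker \cite{GTZ} ruled it out. They proved that $M(\Homeo(X))$ is not metrizable, and that its orbits are meager if $\dim X\geq3$. Basso, Codenotti and Vaccaro \cite{BCV} extended the second statement to the closed surfaces other than the sphere and the projective plane, and to other Peano continua. More recently, non-metrizability was proved for pseudo-solenoids by Iyer \cite{Iy} and by Boro\'nski and Kwiatkowska \cite{BK}.

These results leave room for a simple answer to Uspenskij's problem. A factor map between minimal flows is \emph{highly proximal} if every non-empty open set contains a fiber. Each minimal flow $Y$ has a maximal highly proximal extension $S_G(Y)$, which Zucker \cite{Zu18} constructs directly from the open subsets of $Y$. The non-metrizability found in \cite{GTZ} is already present in $S_G(\cC(X))$. So $M(G)$ might be $S_G(\cC(X))$, or $S_G(Y)$ for a richer metrizable flow $Y$. Such a description is always available when $G$ is Polish and $M(G)$ is metrizable or, more generally, has a comeager orbit: in that case $M(G)$ is a compactification of a Polish homogeneous space $G/H$ \cite{BMT,MNT,Zu21}.

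The invariant that decides the matter is the \emph{$\pi$-weight}. A \emph{$\pi$-base} of a space is a family of non-empty open sets such that each non-empty open set contains one of them, and the $\pi$-weight is the least cardinality of a $\pi$-base. Highly proximal maps preserve it. If $G$ is separable, the $\pi$-weight of $M(G)$ is at most $\fc=2^{\aleph_0}$. Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} proved that this bound is attained for all countably infinite discrete groups. We prove that it is also attained for homeomorphism groups of surfaces.

A group $G\leq\Homeo(X)$ is \emph{locally transitive} if, for all open $O\sub X$ and $x\in O$, the orbit of $x$ under the elements of $G$ that fix $X\setminus O$ pointwise is a neighborhood of $x$. Examples are $\Homeo(X)$, the path component of the identity $\Homeo_0(X)$, and the diffeomorphism group of a smooth $X$. We write $\osc(f,A)=\sup_Af-\inf_Af$.

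\begin{theorem}\label{th:main}
Let $X$ be a closed surface, or a closed manifold of dimension at least $3$ with infinite fundamental group. Let $G\leq\Homeo(X)$ be locally transitive. Then there are continuous functions $F_\xi\colon M(G)\to[0,1]$, $\xi\in2^\N$, such that for every non-empty open $O\sub M(G)$,
\[
\osc(F_\xi,O)>1/2\quad\text{for all but finitely many }\xi.
\]
In particular, $M(G)$ has $\pi$-weight $\fc$.
\end{theorem}

Recall that a flow is \emph{strongly proximal} if the orbit closure of each probability measure on it contains a point mass. The universal minimal strongly proximal flow is called the \emph{Furstenberg boundary}.

\begin{theorem}\label{th:boundary}
Let $X$ be as in Theorem~\ref{th:main} and let $\Homeo_0(X)\leq G\leq\Homeo(X)$. Then the conclusions of Theorem~\ref{th:main} hold for the Furstenberg boundary of $G$.
\end{theorem}

Theorem~\ref{th:main} excludes all descriptions of the kind discussed above. Together with a theorem of Balcar and B{\l}aszczyk \cite{BB}, it also determines the algebra of regular open subsets of $M(G)$ or, equivalently, the Stone space of that algebra, the \emph{Gleason cover}.

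\begin{cor}\label{c:main}
Let $X$ and $G$ be as in Theorem~\ref{th:main}.
\begin{enumerate}
\item $M(G)$ is neither a highly proximal extension of a flow of weight less than $\fc$, nor a compactification of a space of weight less than $\fc$.
\item Every metrizable minimal $G$-flow has a metrizable minimal extension in which no fiber is a singleton.
\item The Gleason cover of $M(G)$ is homeomorphic to that of $2^{\fc}$, and hence to $M(\mathbb Z)$.
\end{enumerate}
\end{cor}

The main case is the sphere, where there is neither a fundamental group nor an infinite mapping class group to exploit. There our proof uses the fact that an arc in a surface obstructs other arcs. We do not know what should replace it in higher dimensions, and the following remains open.

\begin{question}
Does $M(\Homeo(X))$ have uncountable $\pi$-weight if $X=S^n$ with $n\geq3$? What if $X$ is the Hilbert cube?
\end{question}

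Section~\ref{sec:proofs} contains the proofs of the results above. They go through a criterion valid for all second countable groups (Proposition~\ref{p:criterion}). In Section~\ref{sec:example}, we show by an example that the conclusion of Theorem~\ref{th:main} does not follow from the meagerness of orbits.

\section{Proofs of Theorems \ref{th:main} and \ref{th:boundary}}
\label{sec:proofs}

Let $X$ be a closed manifold of dimension at least $2$. By a \emph{chain} we mean a maximal family of subcontinua of $X$ that is linearly ordered by inclusion. The space $\cC(X)$ of chains carries the Vietoris topology of the double hyperspace and is compact metrizable. Each chain is a connected subset of the hyperspace. Its least member is a point, the \emph{root}.

\begin{fact}[Gutman \cite{Gu}; see also \cite{GTZ}, Section 2]\label{f:gutman}\leavevmode
\begin{enumerate}
\item Every locally transitive $G\leq\Homeo(X)$ acts minimally on $\cC(X)$.
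\item For every non-empty open $V\sub\cC(X)$ there are a connected open $O\sub X$ and disjoint non-empty open $O^-,O^+\sub O$ with the following property. If a chain has its root in $O^-$ and has a member that is contained in $O$ and meets $O^+$, then it belongs to $V$.
\end{enumerate}
\end{fact}

Item (ii) restates that tubes form a $\pi$-base: $O$ is the union of the links of a tube, and $O^-$, $O^+$ lie in its first and last links.

\textbf{Open subsets of flows denoted by $U$ or $V$, possibly with decorations, are always non-empty.} We say that a property holds \emph{for small $U$} if every $V$ contains some $U_0$ such that the property holds for all $U\sub U_0$. Finitely many properties that hold for small $U$ hold simultaneously for small $U$. For $N\sub G$, put
\[
N[U]=\{k\in N:kU\cap U\neq\emptyset\}.
\]

\begin{defn}\label{d:gauge}
Let $C$ be a minimal $G$-flow. A \emph{gauge} for $C$ is a family $\cN$ of subsets of $G$ that contains a neighborhood of the identity, is closed under subsets, finite unions and conjugation, and satisfies the following for each $N\in\cN$:
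\begin{enumerate}[label=(G\arabic*)]
\item the set $\{(c,kc):c\in C,\ k\in N\}$ is nowhere dense in $C^2$;
\item $N[U]^3\in\cN$ for small $U$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:criterion}
Let $G$ be a second countable Hausdorff group, and suppose that some minimal $G$-flow $C$ has a gauge. Then $M(G)$ satisfies the conclusions of Theorem~\ref{th:main}. If $C$ is strongly proximal, then the Furstenberg boundary of $G$ satisfies them as well.
\end{prop}

For a countably infinite discrete group, the finite sets form a gauge for any infinite minimal flow, and one recovers the value of the $\pi$-weight found in \cite{GTWZ}.

Here is the plan. As is customary in symbolic dynamics (see, for instance, \cite{GTWZ}), we construct functions on $G$ by prescribing their values on a sequence of ever sparser sets. The new difficulty is that the functions must be uniformly continuous, so each prescribed value constrains a neighborhood of a fixed size. Resolving conflicts spreads the constraints through products of more and more such neighborhoods, and in $\Homeo_0(S^2)$ a sufficiently long product is the whole group. Condition (G2) stops this growth, provided that the products pass through small open subsets of $C$. To verify it for a surface, we use chains that spiral through many thin concentric annuli, and we show that a homeomorphism close to the identity that takes one such chain to another must roughly preserve the annuli. The use of winding numbers to tell chains apart comes from \cite{GTZ}.

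We begin with the criterion. Fix $G$, $C$ and a gauge $\cN$. We view $(k,c)\in G\times C$ as an \emph{arrow} from $c$ to $kc$ with \emph{label} $k$. For sets $S,S'$ of arrows, let
\begin{align*}
S'S&=\{(k'k,c):(k,c)\in S,\ (k',kc)\in S'\},\\
S^{-1}&=\{(k^{-1},kc):(k,c)\in S\}.
\end{align*}
Let $S[U]$ be the set of labels of the arrows in $S$ with both ends in $U$. Call $S$ \emph{open} if $\{c:(k,c)\in S\}$ is open for every $k$. Products and inverses of open sets of arrows are open.

\begin{defn}
An open set $S$ of arrows is \emph{thin} if $(S^{-1}S)[U]$ and $(SS^{-1})[U]$ belong to $\cN$ for small $U$.
\end{defn}

\begin{lemma}\label{l:thin}
Let $S$ and $S'$ be thin and let $g\in G$.
\begin{enumerate}
\item The set $\{(c,kc):(k,c)\in S\}$ is nowhere dense in $C^2$.
\item The set $S'(\{g\}\times U)S$ is thin for small $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $V_0,V_1$ be given. Shrink $V_1$ so that $N=(SS^{-1})[V_1]\in\cN$. By (G1), there are $U,U'\sub V_1$ with $NU\cap U'=\emptyset$. If no arrow of $S$ goes from $V_0$ to $U$, we are done. Otherwise the sources of such arrows form an open set $V\sub V_0$, and no arrow of $S$ goes from $V$ to $U'$.

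(ii) As $\cN$ is closed under conjugation, $S'(\{g\}\times C)$ is thin, so we may assume that $g=1$. Inside any given open set, choose $U_1$ such that
\[
N=(SS^{-1})[U_1]\cup(S'^{-1}S')[U_1]\in\cN,
\]
and then $U_0\sub U_1$ such that $B=N[U_0]$ satisfies $B^3\in\cN$. Let $U\sub U_0$ and $P=S'(\{1\}\times U)S$.

Let $V$ be given. If no arrow of $S$ goes from $V$ to $U$, then $(P^{-1}P)[V]$ is empty. Otherwise, after shrinking $V$, there is $k_0$ with $\{k_0\}\times V\sub S$ and $k_0V\sub U$. An element of $(P^{-1}P)[V]$ has the form $k_2^{-1}hk_1$, where $k_1,k_2$ label arrows of $S$ from $V$ to $U$ and $h\in(S'^{-1}S')[U]\sub B$. Both $k_1k_0^{-1}$ and $k_0k_2^{-1}$ belong to $(SS^{-1})[U]\sub B$. Hence $(P^{-1}P)[V]\sub k_0^{-1}B^3k_0\in\cN$. The same argument, applied to $P^{-1}=S^{-1}(\{1\}\times U)S'^{-1}$, handles $PP^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:criterion}]
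Fix a compatible right-invariant metric $d$ on $G$, scaled so that the open unit ball $G_1$ around the identity satisfies $G_1^2\in\cN$. Fix a countable dense $G'\sub G$. Let $(T_m,\sigma_m)_{m\geq1}$ enumerate all pairs in which $T_m\sub G'$ is finite and non-empty and
\[
\sigma_m\colon2^\N\to T_m\times\{0,\dots,|T_m|\}
\]
is continuous. Write $\sigma_m(\xi)=(t_m^\xi,b_m^\xi)$.

\emph{Step 1: towers.} We construct symmetric sets of arrows $R_1\sub R_2\sub\cdots$, with $R_m$ written as a union of $r_m\geq1$ thin sets, its \emph{pieces}. We start from the thin set $R_1=G_1\times C$. Given $R_m$, put
\[
I_m=\{0,\dots,|T_m|\}\times\{1,\dots,5r_m|T_m|\}.
\]
We will choose an open set $V_m\sub C$ and elements $g_{m,a}\in G$ for $a\in I_m$. For $t\in T_m$, we call the sets $tg_{m,a}V_m$, $a\in I_m$, the \emph{floors of the tower $(m,t)$}. Let $\Lambda_m$ consist of all arrows $(tg_{m,a'}g_{m,a}^{-1}t^{-1},c)$ with $t\in T_m$, $a,a'\in I_m$ and $c\in tg_{m,a}V_m$. We require the following for all $t\in T_m$:
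\begin{enumerate}[label=(\alph*)]
\item no arrow of $R_m$ joins two floors of $(m,t)$ with different indices;
\item each point of $C$ is joined by arrows of $R_m$ to at most $r_m$ floors of $(m,t)$;
\item if $l<m$ and $s\in T_l$, then each floor of $(m,t)$ is joined by arrows of $R_l$ to at most $r_l$ floors of $(l,s)$;
\item $R_{m+1}:=R_m\cup R_m\Lambda_mR_m$ is a finite union of thin sets.
\end{enumerate}

Choose $V$ such that $(SS^{-1})[tV]\in\cN$ for all pieces $S$ of $R_m$ and all $t\in T_m$. Consider the pairs $(c,c')\in V^2$ such that, for some $t\in T_m$ and some piece $S$, an arrow of $S\cup SS^{-1}$ goes from $tc$ to $tc'$. By (G1) and Lemma~\ref{l:thin}(i), they form a nowhere dense set. So there are $U_a\sub V$, $a\in I_m$, such that $U_a\times U_{a'}$ avoids this set whenever $a\neq a'$. By minimality, we can choose $V_m$ and $g_{m,a}$ with $g_{m,a}V_m\sub U_a$. This gives (a). It also gives (b), as the arrows of one piece that leave a given point can reach only one floor.

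Conditions (a) and (b) survive shrinking $V_m$, and (d) holds for small $V_m$ by Lemma~\ref{l:thin}(ii). For (c), note that the points joined by $R_l$ to a given floor of $(l,s)$ form an open set. For small $V_m$, each new floor is contained in or disjoint from each of these finitely many open sets. Then (c) follows from (b) at stage $l$.

\emph{Step 2: a flow of functions.} Let $\mathcal L$ be the compact convex set of $1$-Lipschitz functions $G\to[0,1]$, with the topology of pointwise convergence. It is a $G$-flow under $(g\phi)(x)=\phi(xg)$. Let $e^\xi_{m,a}$ be $1$ if the first coordinate of $a$ is $b_m^\xi$, and $0$ otherwise. Let $\Omega$ be the set of $(c,(\phi_\xi))\in C\times\mathcal L^{2^\N}$ such that for all $\xi$ and $m$,
\begin{equation}\label{eq:omega}
\sum_{a\in I_m}\bigl|\phi_\xi(t_m^\xi g_{m,a}g)-e^\xi_{m,a}\bigr|\leq r_m
\qquad\text{whenever }g\in G\text{ and }gc\in V_m.
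\end{equation}
The set $\Omega$ is closed and invariant, and its fibers over $C$ are convex. We claim that it is non-empty. Fix $c\in C$, $\xi\in2^\N$ and $n\geq1$. By compactness, it suffices to find $\phi_\xi\in\mathcal L$ that satisfies \eqref{eq:omega} for $m\leq n$.

For $x,y\in G$, write $x\sim_my$ if $(yx^{-1},xc)\in R_m$. These relations are symmetric and increase with $m$, and $x\sim_1y$ iff $d(x,y)<1$. Define $P_n,P_{n-1},\dots,P_1\sub G$ in this order: $x\in P_m$ iff $xc$ lies in a floor of $(m,t_m^\xi)$ and there is no $y\in P_{m+1}\cup\dots\cup P_n$ with $x\sim_my$. By this definition and (a), we have:
\begin{itemize}
\item[$(*)$] if $x,y\in P_m\cup\dots\cup P_n$ and $x\sim_my$, then $x$ and $y$ belong to the same $P_l$, and $xc$ and $yc$ belong to the same floor of $(l,t_l^\xi)$.
\end{itemize}
For $x\in P_m$ with $xc$ in the floor with index $a$, put $\phi_\xi(x)=e^\xi_{m,a}$. By $(*)$ for $m=1$, this is well defined, and points with different values are at distance at least $1$. So $\phi_\xi$ extends to an element of $\mathcal L$.

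Now let $m\leq n$ and $gc\in V_m$, and put $x_a=t_m^\xi g_{m,a}g$. Only the indices $a$ with $x_a\notin P_m$ contribute to \eqref{eq:omega}. For each of them, pick $y_a\in P_{m+1}\cup\dots\cup P_n$ with $x_a\sim_my_a$. By the definition of $R_{m+1}$, any two of the $y_a$ are $\sim_{m+1}$-related. By $(*)$, all the points $y_ac$ lie in one floor of one tower $(l,t_l^\xi)$ with $l>m$. By (c), there are at most $r_m$ such indices $a$. This proves the claim.

\emph{Step 3: oscillation.} Let $Y$ be a minimal flow with a $G$-map $y\mapsto(c^y,(\phi^y_\xi))$ to $\Omega$. Put $F_\xi(y)=\phi_\xi^y(1)$, so that $F_\xi(gy)=\phi^y_\xi(g)$. Let $O\sub Y$ be open and non-empty, and choose a finite $T\sub G'$ with $T^{-1}O=Y$. Suppose that $\osc(F_\xi,O)\leq1/2$ for all $\xi$ in a set $\Xi$ of size $|T|(|T|+1)$. There is $m$ such that $T_m=T$ and $\sigma_m$ maps $\Xi$ onto $T\times\{0,\dots,|T|\}$. Pick $y$ with $c^y\in V_m$.

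For each $b\in\{0,\dots,|T|\}$, there is $t\in T$ such that $tg_{m,(b,i)}y\in O$ for at least $5r_m$ values of $i$. The same $t$ must serve two different values $b$ and $b'$. Take $\xi\in\Xi$ with $\sigma_m(\xi)=(t,b)$. By \eqref{eq:omega} with $g=1$, the function $F_\xi$ is at least $4/5$ at one of the points $tg_{m,(b,i)}y$ that lie in $O$, and at most $1/5$ at one of the points $tg_{m,(b',i)}y$ that lie in $O$. This is a contradiction.

Thus the $F_\xi$ have the required property. Each of them has oscillation at most $1/2$ on some member of any given $\pi$-base, so every $\pi$-base of $Y$ has at least $\fc$ members. Conversely, $Y$ is separable and regular, so its weight is at most $\fc$.

It remains to map our two flows to $\Omega$. For $M(G)$, this is the universal property. The Furstenberg boundary admits a $G$-map to every non-empty compact convex affine $G$-flow \cite[Chapter~III]{Gl}, and so to the space of probability measures on $\Omega$. If $C$ is strongly proximal, the resulting measures project to point masses on $C$, since their projections form a minimal flow. Each of them is thus supported on one convex fiber, and taking barycenters gives a $G$-map to $\Omega$.
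\end{proof}

We turn to the construction of a gauge for $\cC(X)$ when $X$ is a closed surface. Call a continuous $f\colon X\to\R$ \emph{wide} if $\osc(f,X)>30$, and let
\[
N_f=\{k\in\Homeo(X):\|f\circ k-f\|_\infty\leq1\}.
\]
This is a symmetric neighborhood of the identity, and $gN_fg^{-1}=N_{f\circ g^{-1}}$.

\begin{prop}\label{p:surface}
Let $X$ be a closed surface, let $\cF$ be a finite non-empty set of wide functions, and let $N=\bigcup_{f\in\cF}N_f^2$. Let $V\sub\cC(X)$ be open.
\begin{enumerate}
\item There are $U,U'\sub V$ with $NU\cap U'=\emptyset$.
\item There are $U\sub V$ and a wide function $\tau$ with $N[U]^3\sub N_\tau$.
\end{enumerate}
\end{prop}

\textbf{We fix $\cF$, $N$ and $V$ until this proposition is proved.} By a \emph{Peano continuum} we mean the image of a path. Connected compact polyhedra are Peano continua, as are connected finite unions of Peano continua. For a Peano continuum $P\sub X$, let $\ell^f_s(P)$ be the least $n$ such that $P$ is the image of a concatenation of $n$ paths, on each of which $f$ has oscillation at most $s$. Put $\ell(P)=\max_{f\in\cF}\ell_1^f(P)$. Then
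\begin{equation}\label{eq:length}
\ell_5^f(kP)\leq\ell(P)\qquad\text{for }f\in\cF\text{ and }k\in N_f^2.
\end{equation}

Let $O,O^-,O^+$ be given by Fact~\ref{f:gutman} for $V$. Triangulate $X$ and take a polygonal arc $\gamma\sub O$ from $O^-$ to a point $o\in O^+$. Choose a closed polygonal disc $D_0$ such that $\gamma\setminus\{o\}\sub\Int D_0$, $o\in\partial D_0$, and $\osc(f,\partial D_0)>25$ for all $f\in\cF$. To obtain it, thicken $\gamma$ slightly and attach thin fingers that come close to the extrema of each $f$.

Let $\bT=\R/\mathbb Z$. Identify a polygonal outer collar of $D_0$ with $\bT\times[0,L]$, where $L=400$, so that $\partial D_0=\bT\times\{0\}$ and $o=(0,0)$. We take the collar so thin that $|f(\theta,s)-f(\theta,0)|<1/4$ on it for all $f\in\cF$. For $0\leq s\leq L$ and $i=1,\dots,L$, put
\[
D_s=D_0\cup(\bT\times[0,s]),\qquad X_s=X\setminus\Int D_s,\qquad A_i=\bT\times[i-1,i-\tfrac12].
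\]
A continuum \emph{crosses $A_i$} if it meets both $D_{i-1}$ and $X_{i-1/2}$. Let $\rho=\{0\}\times[0,L]$. Choose an open $Z\supseteq\rho$ such that $\osc(f,\overline Z)\leq1$ for all $f\in\cF$, and $\delta\in(0,1/2)$ such that $[-\delta,\delta]\times[0,L]\sub Z$. The arcs
\[
\beta_i=[\delta,1-\delta]\times\{i\},\qquad i=0,\dots,L,
\]
satisfy $\osc(f,\beta_i)>20$. Let $b=\max_i\ell(\beta_i)$.

Our chains will run through a set so crooked that it cannot contain any of the arcs $k\beta_i$ with $k\in N$. Call an open $W\sub X$ \emph{rough} if $\osc(f,P)\leq6$ whenever $f\in\cF$ and $P\sub W$ is a Peano continuum with $\ell_5^f(P)\leq b$.

\begin{fact}[Bing \cite{Bi51}; see also \cite{GTZ}, Section 3]\label{f:bing}
The pseudo-arcs are dense in the space of subcontinua of a surface. Any two intersecting subcontinua of a pseudo-arc are comparable under inclusion.
\end{fact}

\begin{lemma}\label{l:rough}
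Let $W'\sub X$ be open and connected. Any two non-empty open subsets of $W'$ are both met by some connected rough open $W\sub W'$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:bing}, some pseudo-arc $\mathbf P\sub W'$ meets both sets. It suffices to show that $\mathbf P$ has a rough neighborhood. If it does not, then for some $f\in\cF$, every neighborhood of $\mathbf P$ contains $b$ continua, each of oscillation at most $5$, whose union is connected and has oscillation greater than $6$. Passing to a limit, we get $b$ subcontinua of $\mathbf P$, each of oscillation at most $5$, whose union is connected and has oscillation at least $6$. But by Fact~\ref{f:bing}, this union equals one of them.
\end{proof}

Apply the lemma in the component of $O\cap\Int D_0$ that contains $\gamma\setminus\{o\}$. We get a connected rough set $W_0$ that meets $O^-$ and a small half-disc at $o$ contained in $O\cap Z$. So there is a polygonal arc $\alpha_0\sub O\cap(W_0\cup Z)$ from $O^-$ to $o$, with $\alpha_0\setminus\{o\}\sub\Int D_0$.

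For $i=1,\dots,L$, apply the lemma in $\Int A_i\setminus\rho$. We get a connected rough set $W_i$ that meets both of the strips $0<\theta<\delta$ and $1-\delta<\theta<1$. So there is a polygonal simple closed curve $J_i\sub(W_i\cup Z)\cap\Int A_i$ that meets $\rho$ in one point and crosses it there.

The sets $W_0,\dots,W_L$ are pairwise disjoint. The open set $W=Z\cup W_0\cup\dots\cup W_L$ contains the graph $\alpha_0\cup\rho\cup J_1\cup\dots\cup J_L$. The complement of this graph has $L+1$ components $\Delta_0,\dots,\Delta_L$, where $\beta_i\sub\Delta_i$. As $\Delta_i\setminus W$ is compact, we can choose Peano continua $Q_i$ with
\[
\beta_i\cup(\Delta_i\setminus W)\sub Q_i\sub\Delta_i.
\]
Put $Q=Q_0\cup\dots\cup Q_L$, and note that $Q_i\sub X_{i-1}$ for $i\geq1$.

\begin{lemma}\label{l:marks}
For every $k\in N$ and every $i$, the arc $k\beta_i$ meets $Q$.
\end{lemma}
\begin{proof}
Let $k\in N_f^2$. Then $\osc(f,k\beta_i)>16$, and $\ell_5^f(k\beta_i)\leq b$ by \eqref{eq:length}. Parametrize $k\beta_i$ by a path that witnesses the latter inequality. If $k\beta_i$ misses $Q$, it lies in $W$. Every subpath that avoids $Z$ then lies in a single $W_j$, so it has oscillation at most $6$. As $\osc(f,\overline Z)\leq1$, it follows that $\osc(f,k\beta_i)\leq13$, a contradiction.
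\end{proof}

Next we introduce the spirals. Let $h_i$ be a Dehn twist about $J_i$, supported in an annulus contained in $\Int A_i\setminus Q$. For $\bn=(n_1,\dots,n_L)\in\N^L$, define
\[
\alpha=h_1^{n_1}\cdots h_L^{n_L}(\alpha_0\cup\rho),\qquad
\kappa_i=h_i^{n_i}\bigl(\{\tfrac12\}\times[i-1,i]\bigr).
\]
The arc $\kappa_i$ joins $\beta_{i-1}$ to $\beta_i$. Put $E_0=Q_0$ and $E_i=\kappa_i\cup Q_i$ for $i\geq1$. The sets $E_{[i,j]}=E_i\cup\dots\cup E_j$ are Peano continua, and $E=E_{[0,L]}$ is disjoint from the arc $\alpha$.

Let $U(\bn)$ be the set of chains $c\in V$ that have members $K_1,\dots,K_L$ such that
\[
K_i\sub\Int D_i\setminus E,\qquad K_i\text{ meets both }\Int D_0\text{ and }X\setminus D_{i-1/2}.
\]
This set is open. It is non-empty, since it contains every chain that includes all initial subarcs of $\alpha$. Note that $K_i$ crosses $A_1,\dots,A_i$.

Let $B_0$ be an upper bound for the values of $\ell$ on $Q_0$, on $Q_1\cup X_1$, and on $D_j$ and $X_j$ for $j=0,\dots,L$. Put $B_0(\bn)=B_0$ and
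\[
B_i(\bn)=\max\bigl\{B_{i-1}(\bn),\ \ell(E_{[0,i]}),\ \ell(E_{[0,i]}\cup X_i)\bigr\}.
\]
It is essential that $B_i(\bn)$ depends only on $n_1,\dots,n_i$.

\begin{lemma}\label{l:winding}
Let $\kappa_i=P_0,P_1,\dots,P_r$, with $r\leq3$, be continua that cross $A_i$, consecutive ones being disjoint. If $P_r$ is a Peano continuum, then $\ell_5^f(P_r)\geq n_i-3$ for all $f\in\cF$.
\end{lemma}
\begin{proof}
Replace each of $P_1,\dots,P_{r-1}$ by an arc that spans the annulus $A_i$ and lies in a small connected open neighborhood of it, keeping consecutive terms disjoint. Replace $P_0$ by $\kappa_i\cap A_i$. Replace $P_r$ by a subpath of an optimal parametrization that runs in $A_i$ from one boundary circle to the other. Orient all these paths outward, and define the winding number of each as the increment of a lift of $\theta$ to $\R$.

A spanning path that is disjoint from a spanning arc lifts to the region between two consecutive lifts of that arc. So their winding numbers differ by less than $1$. The winding number of $P_0$ is $\pm n_i$, so that of $P_r$ has absolute value at least $n_i-3$. On the other hand, a path in the collar on which $f$ has oscillation at most $5$ omits some value of $\theta$, so its winding number has absolute value less than $1$.
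\end{proof}

Below, primed symbols refer to a second vector $\bn'$ and a chain $c'\in U(\bn')$.

\begin{lemma}\label{l:time}
Let $c\in U(\bn)$ and $k\in N$.
\begin{enumerate}
\item Let $P$ be a Peano continuum with $\ell(P)<n_i-3$ that meets $k\beta_0$ and $k\beta_j$ for some $j\geq i$. Then $P$ meets $kK_i$.
\item If $kc=c'\in U(\bn')$ and $B_j(\bn')<n_i-3$, where $1\leq i,j\leq L$, then $K_j'\sub kK_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The continuum $k^{-1}P$ crosses $A_i$. If it missed $K_i$, then Lemma~\ref{l:winding}, applied to $\kappa_i$, $K_i$, $k^{-1}P$, would contradict \eqref{eq:length}.

(ii) The Peano continuum $P=E'_{[0,j]}\cup X_j$ contains $Q$. By Lemma~\ref{l:marks}, it meets $k\beta_0$ and $k\beta_L$, so by (i) it meets $kK_i$. It misses $K_j'$, so $kK_i\not\sub K_j'$. But both sets belong to the chain $c'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:surface}]
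(i) Choose, in this order,
\[
n_1>B_0+3,\qquad n_1'>3B_1(\bn)+3,\qquad n_2>B_1(\bn')+3,
\]
and set the other coordinates of $\bn$ and $\bn'$ to $0$. Suppose that $k\in N$ takes $c\in U(\bn)$ to $c'\in U(\bn')$. Lemma~\ref{l:time}(ii), applied to $k^{-1}$ and to $k$, gives
\[
kK_1\sub K_1'\sub kK_2.
\]
The Peano continua $Q_0$ and $Q_1\cup X_1$ cover $Q$. They miss $K_1'$, and hence $kK_1$. By Lemma~\ref{l:time}(i), neither of them meets both $k\beta_0$ and $k\beta_1$. By Lemma~\ref{l:marks}, it follows that $kE_{[0,1]}$, which contains these two arcs, meets both $Q_0$ and $Q_1\cup X_1$. It also misses $kK_2$, and hence $K_1'$. So the union of these three continua contains a path from $\beta_0$ to $X_1$ that misses $K_1'$ and on whose image $\ell_5^f$ is at most $2B_0+B_1(\bn)$, for a suitable $f\in\cF$. By Lemma~\ref{l:winding}, this contradicts the choice of $n_1'$.

(ii) Choose $\bn$ recursively so that $n_i>B_{i-1}(\bn)+3$ for all $i$, and let $U=U(\bn)$. Suppose that $k\in N$ takes $c\in U$ to $c'\in U$. We claim that
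\begin{equation}\label{eq:discs}
kD_i\sub D_{i+3}\qquad\text{for }i=1,\dots,L-6.
\end{equation}
Lemma~\ref{l:time}(ii), applied to $k$ and to $k^{-1}$, gives
\[
K_j'\sub kK_{j+1}\quad\text{and}\quad kK_j\sub K'_{j+1}\qquad\text{for }1\leq j<L.
\]

First we show that $kE$ runs through almost the whole collar. Pick $p\in k\beta_0\cap Q$ and $q\in k\beta_L\cap Q$. The set $X_2$ misses $K_2'\supseteq kK_1$, so by Lemma~\ref{l:time}(i) it does not contain both $p$ and $q$. The set $E_{[0,L-2]}$ misses $K_L'\supseteq kK_{L-1}$, so it does not contain both either. Hence one of $p,q$ lies in $D_2$, and one lies in $Q_{L-1}\cup Q_L\sub X_{L-2}$. The continuum $kE$ contains $p$ and $q$, so it meets every circle $\bT\times\{s\}$ with $2\leq s\leq L-2$.

Now fix $i$ as in \eqref{eq:discs}. Write $kE=P^-\cup P^+$, where $P^-=kE_{[0,i+1]}$ and $P^+=kE_{[i+2,L]}$. Both continua miss $kK_L$, and hence $K_{L-1}'$, which crosses $A_1,\dots,A_{L-1}$. As $\ell(E_{[0,i+1]})<n_j-3$ for $j\geq i+2$, Lemma~\ref{l:winding} and \eqref{eq:length} show that $P^-$ crosses neither $A_{i+2}$ nor $A_{i+4}$. So it misses a boundary circle of each. These two circles must meet $P^+$, and therefore $P^+$ crosses $A_{i+3}$.

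The disc $kD_i$ is disjoint from $P^+$, because $E_{[i+2,L]}\sub X_{i+1}$. If it crossed $A_{i+3}$, we could apply Lemma~\ref{l:winding} to the sequence
\[
\kappa_{i+3},\quad K'_{L-1},\quad P^+,\quad kD_i
\]
and conclude from \eqref{eq:length} that $B_0\geq n_{i+3}-3$, which is false. As $kD_i$ contains $kK_1\sub K_2'\sub D_2$, it must be contained in $D_{i+3}$. This proves \eqref{eq:discs}.

Let $\eta\colon X\to[1,L-6]$ be equal to $1$ on $D_1$, to $L-6$ on $X_{L-6}$, and to the coordinate $s$ in between. As $N[U]$ is symmetric, \eqref{eq:discs} implies that $\|\eta\circ k-\eta\|_\infty\leq4$ for all $k\in N[U]$. Thus $N[U]^3\sub N_\tau$ for $\tau=\eta/12$. This function is wide because $(L-7)/12>30$.
\end{proof}

When the fundamental group is infinite, the universal cover supplies a gauge directly. We will use the following observation in both cases.

\begin{lemma}\label{l:square}
Let $C$ be a $G$-flow and let $N\sub G$ be symmetric. Suppose that every $V\sub C$ contains $U,U'$ with $N^2U\cap U'=\emptyset$. Then $N$ satisfies \textup{(G1)}.
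\end{lemma}
\begin{proof}
Given $V_0,V_1$, take such $U,U'$ in $V_0$. The open sets $NU$ and $NU'$ are disjoint, so one of them misses a non-empty open subset of $V_1$.
\end{proof}

\begin{lemma}\label{l:pi1}
Let $X$ be a closed manifold of dimension at least $3$ with infinite fundamental group, and let $G\leq\Homeo(X)$ be locally transitive. Then the $G$-flow $\cC(X)$ has a gauge.
\end{lemma}
\begin{proof}
Like every Peano continuum, $X$ has a compatible geodesic metric \cite{Bi49}. Lift it to the universal cover $\widetilde X$. This is a non-compact proper geodesic space with a cocompact group of isometries, so it contains a geodesic line $\lambda\colon\R\to\widetilde X$. For $r>0$, let $N_r$ consist of the elements of $G$ that have a lift moving each point by at most $r$. These are symmetric neighborhoods of the identity, and $N_rN_s\sub N_{r+s}$. Each conjugate of $N_r$ lies in some $N_s$, because lifts of homeomorphisms are uniformly continuous. So the family of all subsets of the sets $N_r$ is a gauge as soon as it satisfies (G1). By Lemma~\ref{l:square}, it suffices to find, for given $r$ and $V$, sets $U,U'\sub V$ with $N_rU\cap U'=\emptyset$.

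Let $O,O^\pm$ be given by Fact~\ref{f:gutman}. Fix a path that first runs in $O$ from $O^-$ to $O^+$ and then goes to the projection of $\lambda(0)$. For a large number $R$, continue it in two ways: along the projection of $\lambda$ from $0$ to $4R$, and along the projection of $\lambda$ from $0$ to $R$ and back to $-R$. As $\dim X\geq3$, we can approximate both paths uniformly by arcs. The covering has a continuous section over a neighborhood of each arc. Consider chains close to one that contains the initial subarcs of the first, respectively the second, arc. We obtain open sets $U,U'\sub V$ and a constant $s$ independent of $R$ with the following property. Each $c\in U$ has a member $K$ that lifts homeomorphically to a set $\widetilde K$ within Hausdorff distance $s$ of $\lambda([0,4R])$, the root being lifted within distance $s$ of $\lambda(0)$. The same holds for $c'\in U'$, with $K'$, $\widetilde K'$ and $\lambda([-R,R])$.

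Suppose that $kc=c'$ with $k\in N_r$. Let $\tilde k$ be the lift of $k$ that matches the lifted roots. It changes distances by at most $2r$. The continua $kK$ and $K'$ are comparable, so by connectedness, $\tilde k\widetilde K$ and $\widetilde K'$ are comparable too. For large $R$, the inclusion $\tilde k\widetilde K\sub\widetilde K'$ is excluded by the diameters. For the other inclusion, we compute up to errors bounded in terms of $r$ and $s$. The set $\widetilde K'$ contains two points at distance $R$ from the root and at distance $2R$ from each other. In $\widetilde K$, any two points at distance $R$ from the root are at bounded distance from each other. So $\widetilde K'\sub\tilde k\widetilde K$ is also impossible for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Fact~\ref{f:gutman}(i) and Proposition~\ref{p:criterion}, we only need a gauge for $\cC(X)$. In dimension at least $3$, Lemma~\ref{l:pi1} provides one. For a surface, let $\cN$ consist of the subsets of $G$ that are covered by finitely many sets $N_f$ with $f$ wide. Condition (G1) holds for each $N_f$ by Proposition~\ref{p:surface}(i) and Lemma~\ref{l:square}, and it passes to subsets and finite unions. Condition (G2) follows from Proposition~\ref{p:surface}(ii).
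\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boundary}]
It remains to check that $\Homeo_0(X)$ acts strongly proximally on $\cC(X)$. In dimension at least $3$, strong proximality of $\cC(X)$ goes back to \cite{Gu}. The following argument covers surfaces as well.

Let $\nu$ be a finite Borel measure on a connected open $W\sub X$. An arbitrarily large part of its mass lies in finitely many disjoint closed coordinate cubes. By shrinking these cubes and then moving them, we find an element of $\Homeo_0(X)$, supported in $W$, that takes nearly all of the mass into a prescribed non-empty open subset of $W$.

Let $\mu$ be a probability measure on $\cC(X)$, and let $V,O,O^\pm$ be as in Fact~\ref{f:gutman}. It suffices to move nearly all of $\mu$ into $V$. Take concentric closed coordinate balls $B\subsetneq B'$ in $O^-$. Applying the previous paragraph to the distribution of the root, we may assume that nearly all chains $c$ have their root in $B$. Each such $c$ has a member contained in $B'$ that meets $\partial B'$. Choose a point $x(c)$ of this intersection in a Borel way. Now move nearly all of the points $x(c)$ into $O^+$ by a homeomorphism supported in the connected open set $O\setminus B$. By Fact~\ref{f:gutman}, the corresponding chains are moved into $V$.
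\end{proof}

\begin{fact}[Balcar--B{\l}aszczyk \cite{BB}, Bandlow \cite{Ba}]\label{f:BB}
An infinite minimal flow of a second countable group has the same Gleason cover as the Cantor cube $2^\kappa$, for some infinite cardinal $\kappa$.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(i) A highly proximal factor of $M(G)$ and a dense subspace of $M(G)$ both have the same $\pi$-weight as $M(G)$.

(ii) Let $\pi\colon M(G)\to Y$ be a factor map with $Y$ metrizable. As $Y$ has a countable base, some $F_\xi$ has oscillation greater than $1/2$ on the preimage of every non-empty open subset of $Y$. By compactness, it is non-constant on every fiber of $\pi$. The factor of $M(G)$ generated by $Y$ and the translates of $F_\xi$ is metrizable because $G$ is separable, and it is the required extension.

(iii) Passing to the Gleason cover preserves the $\pi$-weight, and $2^\kappa$ has $\pi$-weight $\kappa$. So $\kappa=\fc$ in Fact~\ref{f:BB}. The space $M(\mathbb Z)$ is the Gleason cover of $2^\fc$ (see \cite{GTWZ}).
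\end{proof}

\section{Meager orbits with countable $\pi$-weight}
\label{sec:example}

In this section, we show that a Polish group can have a minimal flow with meager orbits that nevertheless determines its universal minimal flow. Let $H=c_0(\bT)$ be the group of sequences in $\bT$ that converge to $0$, with the supremum norm. It acts minimally on $\bT^\N$ by translations, and all orbits are meager. The proof below shrinks vectors one step at a time, a device taken from Gowers's work on Lipschitz functions on $c_0$ \cite{Go}.

\begin{prop}
Any factor map $\pi\colon M(H)\to\bT^\N$ is highly proximal. Thus $M(H)\cong S_H(\bT^\N)$ has meager orbits and countable $\pi$-weight.
\end{prop}
\begin{proof}
Let $O\sub M(H)$ be open and non-empty. Choose $n\geq1$, a non-empty open $O'$ and a closed $K\sub O$ such that $hO'\sub K$ whenever $\|h\|\leq1/n$. Fix $z\in M(H)$ and a finite $T\sub H$ such that each point of $M(H)$ is moved into $O'$ by some $t\in T$.

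A \emph{word} is a finite sequence in $\bT$, viewed as an element of $H$ by appending zeros. It is a \emph{$d$-word} if its norm is at most $d/n$. We write concatenation as juxtaposition. For $t\in T$, let $W_0^t$ be the set of words $x$ with $(t+x)\cdot z\in O'$. For $1\leq d\leq n$, let $W_d^t$ be the set of words $x$ such that for every $d$-word $y$, there is a $d$-word $v$ with $xyv\in W^t_{d-1}$. Each $W_d^t$ is closed under appending $d$-words.

We claim that every word can be extended by a $d$-word to an element of $\bigcup_tW_d^t$. This is clear for $d=0$. If it failed for some $d\geq1$, we could append, for each $t$ in turn, a $d$-word after which no further $d$-word leads into $W_{d-1}^t$. This would contradict the claim for $d-1$. So we may fix $t$ and $x\in W_n^t$. Let $m$ be the length of $x$.

Suppose that $x_1,\dots,x_r\in W_d^t$ have equal lengths. For $i=1,\dots,r$ in turn, choose a $d$-word $v_i$ with $x_iv_1'\cdots v'_{i-1}v_i\in W_{d-1}^t$, and a $(d-1)$-word $v_i'$ of the same length as $v_i$ and within distance $1/n$ of it. The words
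\[
x_iv_1'\cdots v'_{i-1}v_iv'_{i+1}\cdots v_r'
\]
have equal lengths and belong to $W_{d-1}^t$. The appended parts are all within distance $1/n$ of the single word $v_1'\cdots v_r'$.

Now let $u_1,\dots,u_r$ be any words of equal length. Then $xu_i\in W_n^t$. Applying the previous paragraph $n$ times, we find a word $w$ such that each $xu_iw$ is within distance $1/n$ of $W_0^t$. (The errors occur in different coordinates, so they do not add up.) Hence $(t+xu_iw)\cdot z\in K$ for all $i$.

Let $H_m\leq H$ consist of the sequences whose first $m$ coordinates vanish. By the above and compactness, there is $z^*$ such that $Y=\overline{H_mz^*}$ is contained in $K$. As $H=\bT^m\times H_m$, the set $\bT^mY$ is closed and invariant, so it is all of $M(H)$. The first $m$ coordinates of $\pi$ are constant on $Y$, and it follows that $\pi^{-1}(\pi(z^*))\sub Y\sub O$. So $\pi$ is highly proximal. The last assertion holds because highly proximal maps preserve the $\pi$-weight and pull meager sets back to meager sets.
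\end{proof}

\begin{thebibliography}{GTWZ21}

\bibitem[BB90]{BB} B. Balcar and A. B{\l}aszczyk, \emph{On minimal dynamical systems on Boolean algebras}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 7--11.

\bibitem[Ban94]{Ba} I. Bandlow, \emph{On the absolutes of compact spaces with a minimally acting group}, Proc. Amer. Math. Soc. \textbf{122} (1994), 261--264.

\bibitem[BCV25]{BCV} G. Basso, A. Codenotti, and A. Vaccaro, \emph{Surfaces and other Peano continua with no generic chains}, Duke Math. J. \textbf{174} (2025), 3135--3196.

\bibitem[BMT17]{BMT} I. Ben Yaacov, J. Melleray, and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77.

\bibitem[Bin49]{Bi49} R. H. Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1101--1110.

\bibitem[Bin51]{Bi51} R. H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951), 43--51.

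\bibitem[BK26]{BK} J. Boro\'nski and A. Kwiatkowska, \emph{Universal minimal flows of the homeomorphism groups of pseudo-solenoids are non-metrizable}, arXiv:2607.02138.

\bibitem[Gla76]{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem[GTWZ21]{GTWZ} E. Glasner, T. Tsankov, B. Weiss, and A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem[GW03]{GW} E. Glasner and B. Weiss, \emph{The universal minimal system for the group of homeomorphisms of the Cantor set}, Fund. Math. \textbf{176} (2003), 277--289.

\bibitem[Gow92]{Go} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem[Gut08]{Gu} Y. Gutman, \emph{Minimal actions of homeomorphism groups}, Fund. Math. \textbf{198} (2008), 191--215.

\bibitem[GTZ21]{GTZ} Y. Gutman, T. Tsankov, and A. Zucker, \emph{Universal minimal flows of homeomorphism groups of high-dimensional manifolds are not metrizable}, Math. Ann. \textbf{379} (2021), 1605--1622.

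\bibitem[Iye26]{Iy} S. Iyer, \emph{Universal minimal flows of homeomorphism groups of continua}, arXiv:2606.20407.

\bibitem[MNT16]{MNT} J. Melleray, L. Nguyen Van Th\'e, and T. Tsankov, \emph{Polish groups with metrizable universal minimal flows}, Int. Math. Res. Not. IMRN (2016), 1285--1307.

\bibitem[Pes98]{Pe98} V. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4149--4165.

\bibitem[Pes07]{Pe07} V. Pestov, \emph{Forty-plus annotated questions about large topological groups}, in: Open problems in topology II, Elsevier, 2007.

\bibitem[Usp00]{Us} V. Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. \textbf{25} (2000), 301--308.

\bibitem[Zuc18]{Zu18} A. Zucker, \emph{A direct solution to the generic point problem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2143--2148.

\bibitem[Zuc21]{Zu21} A. Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

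\end{thebibliography}

\end{document}
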